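\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[linktocpage]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\conn{\mathbin{\#}}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{T:#1}}
\newcommand{\lemref}[1]{Lemma~\ref{L:#1}}
\newcommand{\propref}[1]{Proposition~\ref{P:#1}}
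\newcommand{\secref}[1]{Section~\ref{S:#1}}

\title{On the smooth superslice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find smoothly doubly slice knots with trivial Alexander polynomial and any prescribed smooth superslice genus. More generally, for all $0\le M\le N$ there is a ribbon knot with trivial Alexander polynomial whose smooth double slice genus is $M$ and whose smooth superslice genus is $N$.
\end{abstract}
\maketitle

\section{Introduction}
A paper of Ruberman~\cite{ruberman}, solving a problem of Livingston and Meier~\cite{livingston-meier}, shows that a smoothly doubly slice knot with Alexander polynomial $1$ need not be smoothly {\em superslice} in the sense of~\cite{brakes}. Both properties have numerical versions. Recall that a closed oriented surface in $S^4$ is unknotted if it bounds a handlebody. The {\em double slice genus} $g_{ds}(K)$ of a knot $K$ is the least genus of an unknotted surface that meets the equatorial $S^3$ transversely in $K$~\cite{livingston-meier}. The {\em superslice genus} $g^s(K)$ is the least genus of a surface in $B^4$ with boundary $K$ whose double is unknotted~\cite{chen}. They vanish exactly for doubly slice and superslice knots, respectively.

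All surfaces will be smooth and oriented, and the {\em group} of a knot or surface is the fundamental group of its complement. We write $g_\Z(K)$ for the least genus of a surface in $B^4$ with boundary $K$ and group $\Z$. Folding a double onto one of its halves shows that $g_\Z(K)\le g^s(K)$; see~\cite{ruberman,chen}.

If $\Delta_K(t)=1$, then by Freedman's work the locally flat versions of all three invariants vanish~\cite{livingston-meier,meier}. Ruberman's examples have $g_{ds}=0$ and $g^s\ge 1$, which suggests the following.
\begin{question}
How large can $g_{ds}(K)$ and $g^s(K)$ be for a smoothly slice knot $K$ with $\Delta_K(t)=1$?
\end{question}
We show that both are unbounded, and that they can be prescribed simultaneously.
\begin{theorem}\label{T:main}
For any integers $0\le M\le N$, there is a ribbon knot $K$ with $\Delta_K(t)=1$ such that
$$
g_{ds}(K)=M\quad\text{and}\quad g^s(K)=g_\Z(K)=N.
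$$
When $M=0$, we may take $K$ to be a doubly slice knot of the form $J\conn -J$.
\end{theorem}
The restriction $M\le N$ is natural. If $D$ is a ribbon disk for $K$, then the group of $K$ surjects onto that of $D$, so the union of $D$ with a surface with group $\Z$ again has group $\Z$. Hence \thmref{main} lists all the pairs $(g_{ds},g^s)$ that occur for ribbon knots, unless there is a smoothly knotted oriented surface in $S^4$ with group $\Z$.

Ribbon knots with large double slice genus were found by Chen~\cite{chen} and Orson--Powell~\cite{orson-powell}, and doubly slice knots with large superslice genus appear in~\cite{kim-kim}. The lower bounds in those papers hold in the locally flat category, so they vanish when $\Delta_K(t)=1$. On the smooth side, Meier~\cite{meier} found slice knots that are topologically but not smoothly doubly slice. Ruberman's proof uses Taubes' theorem on periodic ends~\cite{taubes}, and filtered instanton homology now excludes a disk with group $\Z$ for many more knots $J\conn-J$; see~\cite{disst} and~\cite[Section 4.1]{imori-park-taniguchi}. These are obstructions in genus zero. We know of no earlier example of a slice knot with $\Delta_K(t)=1$ for which one of the three invariants was shown to exceed $1$.

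The proof begins with a group rather than a knot. In \secref{groups} we find a ribbon disk group with trivial Alexander module and a high-dimensional sphere of non-abelian $\SU$ representations. We then build a disk with this group, giving all of the $2$-handles a very large framing of the same sign. In Sections~\ref{S:estimate} and~\ref{S:extend} we show that this forces one of the representations to extend over the complement of any surface of small genus with the same boundary. The knots and the upper bounds are in \secref{knots}.

The extension theorem comes from counting the ends of a one-dimensional moduli space with a single reducible, as in Fintushel--Stern~\cite{fintushel-stern}. Our equation is a variant of the holonomy perturbations of Donaldson~\cite{donaldson} and Floer~\cite{floer}. Earlier extension theorems for representations, proved with the Chern--Simons filtration, can be found in~\cite{taniguchi,adhlp,disst}.

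\section{Spheres of representations}\label{S:groups}
Regard $\SU$ as the unit quaternions, and let $T=\{e^{\qi t}\}$. An element $q\in T$ acts on $\SU$ by conjugation and on $\CC^N$ by multiplication by $q^2$, and {\em equivariant} refers to these actions. (Equivariant maps to $\SU$ were used to study normal generation by Howie~\cite{howie}.) For a tuple of quaternions, $|\cdot|$ is the Euclidean norm and $1$ stands for $(1,\dots,1)$.

Let $\Gamma_n$ be the free group on $x,y_1,\dots,y_n$. Suppose that $r=(r_1,\dots,r_n)$ is a tuple of elements of $\Gamma_n$, each with exponent sum zero in $x$, and that $\xi\in T-\{\pm1\}$. An {\em $(N,\xi,\eps)$-family} for $r$ is a smooth equivariant map $u$ from the unit ball $B^{2N}\subset\CC^N$ to $\SU^n$ such that
\begin{enumerate}
\item $u(0)=1$, and $|r(\xi,u(z))-1|\le\eps$ for all $z$;
\item if $|z|=1$, then $r(\xi,u(z))=1$ and $u(z)\notin T^n$.
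\end{enumerate}
These conditions depend only on the conjugacy classes of the $r_j$. For $|z|=1$, the assignment $x\mapsto\xi$, $y_j\mapsto u_j(z)$ defines a non-abelian representation $\rho_z$ of $\langle x,y_1,\dots,y_n\mid r\rangle$.

We will use relators of a special form. An {\em $N$-system} consists of words $t_1,\dots,t_N$ in the $y_j$, together with elements $w_1,\dots,w_n\in[Q,Q]$, where $Q$ is the normal closure in $\Gamma_n$ of $[x,t_1],\dots,[x,t_N]$. Its relators are $r_j=y_jw_j^{-1}$, and its group is the quotient of $\Gamma_n$ by these relators.

\begin{proposition}\label{P:system}
For any $N\ge1$, $\xi\in T-\{\pm1\}$ and $\eps>0$, there is an $N$-system whose relators admit an $(N,\xi,\eps)$-family.
\end{proposition}

We need a lemma about generating a gauge group. Let $\cG$ be the identity component of the group of smooth equivariant maps $S^{2N-1}\to\SU$. Let $\cT\subset\cG$ consist of the maps $e^{\qi f}$, where $f$ is a smooth invariant real function.

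\begin{lemma}\label{L:generate}
Suppose that a subgroup $G\subset\cG$ is normalized by $\cT$, and that for each $z\in S^{2N-1}$ there is an $h\in G$ such that $h(z)$ does not normalize $T$. Then $G=\cG$.
\end{lemma}
\begin{proof}
Fix $z$ and such an $h$. The vector $v=\qi-h(z)\qi h(z)^{-1}$ is neither parallel nor perpendicular to $\qi$, so there are $q_1,q_2,q_3\in T$ for which the $q_lvq_l^{-1}$ form a basis of $\su$. Therefore
$$
\Theta_{z'}(f_1,f_2,f_3)=\prod_{l=1}^3 q_l\,[e^{\qi f_l},h(z')]\,q_l^{-1}
$$
is a local diffeomorphism $(\R^3,0)\to(\SU,1)$ for all $z'$ in an invariant neighborhood of $z$. It depends equivariantly on $z'$. By the inverse function theorem, an element of $\cG$ that is uniformly close to $1$ and supported in a smaller invariant neighborhood has the form $\Theta(f_1,f_2,f_3)$, where the $f_l$ are smooth invariant functions supported in that neighborhood. Such an element lies in $G$, because $[e^{\qi f_l},h]\in G$.

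Cover the sphere by finitely many of these neighborhoods, and take an invariant partition of unity $\{\chi_a\}$. The formula $\exp\zeta=\prod_a\exp(\chi_a\zeta)$ shows that $G$ contains all elements that are uniformly close to $1$, and these generate $\cG$.
\end{proof}

\begin{proof}[Proof of \propref{system}]
We first work on the sphere. For $k=1,\dots,N$, put $b_k=(4-|z_k|^2)^{-1/2}$ and $a_k=(1-b_k^2)^{1/2}$, and define
$$
g_k=a_k+b_k\qi,\qquad h_k=a_k+\Bigl(\frac1{2b_k}-b_k\Bigr)\qi+\frac{z_k}{2}\,\qj .
$$
These are equivariant maps to the unit quaternions with positive real part, so they lie in $\cG$. We have $\re(g_kh_k)=1/2$, and so $\re(g_kh_kg_k)=2a_k\re(g_kh_k)-\re h_k=0$. It follows that $(g_kh_k)^3=-1=(g_kh_kg_k)^2$, which gives the braid relation $g_kh_kg_k=h_kg_kh_k$. Since $g_k$ commutes with $\cT$, the same relation holds for every $\cT$-conjugate $h$ of $h_k$. We record it as
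\begin{equation}\label{E:braid}
h=(g_kh)\,g_k\,(g_kh)^{-1}.
\end{equation}

If $z_k\ne0$, then $h_k(z)$ does not normalize $T$. By \lemref{generate}, the $\cT$-conjugates of $h_1,\dots,h_N$ generate $\cG$. Let $\mathcal Q$ be the normal closure in $\cG$ of the elements $[\xi,h_k]$. At each $z$, one of these has a non-central value, so that evaluation at $z$ maps $\mathcal Q$, and hence $[\mathcal Q,\mathcal Q]$, onto $\SU$. A second application of the lemma gives $[\mathcal Q,\mathcal Q]=\cG$.

Thus each $g_k$ is a product of commutators of products of conjugates of the $[\xi,h_l]^{\pm1}$. Only finitely many $\cT$-conjugates of $h_1,\dots,h_N$ are needed to write the conjugating elements. Let $v_1,\dots,v_n$ be a list of these, together with all the $g_k$ and $h_k$. Map $\Gamma_n$ to $\cG$ by $x\mapsto\xi$ and $y_j\mapsto v_j$, and let $t_k$ be the generator sent to $h_k$. The image of $[Q,Q]$ contains the $g_k$ and is normal in the image of $\Gamma_n$, so by~\eqref{E:braid} it contains every $v_j$. We obtain an $N$-system with
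$$
v_j=w_j(\xi,v_1,\dots,v_n)\quad\text{for all } j.
$$

Next we extend over the ball. Let $\cP$ be the group of smooth equivariant maps $B^{2N}\to\SU$. Let $\Omega$ be the normal subgroup of maps equal to $1$ on $S^{2N-1}\cup\{0\}$, and $\Omega_0$ its identity path component. Radial contraction shows that $\cP$ is path connected, so $\Omega/\Omega_0$ is central in $\cP/\Omega_0$. Since $v_j\in\cG$, it has an extension $\tilde v_j\in\cP$ with $\tilde v_j(0)=1$. Set
$$
v'_j=w_j(\xi,\tilde v),\qquad v''_j=w_j(\xi,v').
$$
Then $v'_j\equiv\tilde v_j$ modulo $\Omega$. Each $w_j$ has exponent sum zero in every generator, so centrality implies that $v''_j\equiv v'_j$ modulo $\Omega_0$. By subdividing a smooth path in $\Omega_0$, we can write
$$
v'_j=v''_j\,\sigma_{j1}\cdots\sigma_{j\ell},\qquad\sigma_{jl}\in\Omega,\quad|\sigma_{jl}-1|\le C/\ell,
$$
with $C$ independent of $\ell$.

Now adjoin new generators $y_{jl}$, and substitute $y_jy_{j1}\cdots y_{j\ell}$ for $y_j$ throughout the words $t_1,\dots,t_N,w_1,\dots,w_n$. Assign to $y_{jl}$ the word $w_{jl}=1$. The result is again an $N$-system. Define $u$ by $u_j=v_j''$ and $u_{jl}=\sigma_{jl}$. The relator belonging to $y_j$ evaluates to $v_j''\,w_j(\xi,v')^{-1}=1$, and the one belonging to $y_{jl}$ evaluates to $\sigma_{jl}$. Hence $|r(\xi,u)-1|^2\le nC^2/\ell$, which is less than $\eps^2$ for large $\ell$. On the sphere, all the relators evaluate to $1$, and the $h_k$ are among the components of $u$.
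\end{proof}

In contrast, a fixed system has no interesting representations when $\xi$ is close to $1$.

\begin{lemma}\label{L:small}
Let $\Pi$ be the group of an $N$-system. If $\xi$ is sufficiently close to $1$, then every representation $\rho\colon\Pi\to\SU$ with $\rho(x)$ conjugate to $\xi$ is abelian.
\end{lemma}
\begin{proof}
Let $\delta=\max_j|\rho(y_j)-1|$. We have $|\rho([x,t_k])-1|\le2|\xi-1|\,|\rho(t_k)-1|$, and each $y_j$ is equal in $\Pi$ to a product of conjugates of the $[x,t_k]^{\pm1}$. So $\delta\le C|\xi-1|\,\delta$, where $C$ depends only on the system. If $C|\xi-1|<1$, then $\delta=0$.
\end{proof}

\section{Handles with large framing}\label{S:estimate}
Let $W$ be an oriented $4$-dimensional $1$-handlebody with an interior base point $x_0$, and fix smooth loops in its interior that freely generate $\pi_1(W,x_0)$. Let $c_1,\dots,c_n$ be a framed link in $\partial W$, represented by words $R=(R_1,\dots,R_n)$ in these loops. We will attach $2$-handles after changing every framing by $m$ twists in the same direction. The geometry of the handles is important, so we describe it explicitly.

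Fix a smooth nondecreasing function $\chi$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Fix also a smooth nondecreasing $f$ with $f(s)=s$ near $0$ and $f(s)=1$ for $s\ge1$. For $m\ge1$, let $H$ be the product of two disks, with polar coordinates $(s,\theta)$ and $(r,\psi)$, where $s\le m+4$ and $r\le2$. Put
$$
\nu(s)=\sum_{k=1}^m\chi(s-k),\qquad\sigma=d\psi-\nu(s)\,d\theta.
$$
Give $H$ the orientation $ds\wedge d\theta\wedge dr\wedge d\psi$ and the metric
$$
ds^2+f(s)^2d\theta^2+dr^2+r^2\sigma^2 .
$$
On the collar $s\ge m+1$, this is a product metric in the coordinates $(s,\theta,r,\psi')$, where $\psi'=\psi-m\theta$. Choose a metric on $W$, a product near the boundary, in which the framed neighborhood of each $c_j$ is the product of a unit circle and a disk of radius $2$. Attach a copy $H_j$ of $H$ to this neighborhood, compatibly with orientations, by using the coordinates $(\theta,r,\psi')$ on $\{s=m+4\}$. Call the result $W_m$. The union $W'$ of $W$ and the collars is a Riemannian manifold that does not depend on $m$.

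Let $\phi(r)=\chi(r)-1$ and $\beta(s)=1-\chi(s-m-2)$, and consider the Thom form
$$
\omega=\frac1{2\pi}\,d(\phi\,\sigma)=\frac1{2\pi}\bigl(\phi'\,dr\wedge\sigma-\phi\,\nu'\,ds\wedge d\theta\bigr).
$$
It is smooth and closed, and $\beta\omega$ has compact support in the interior of $H$. The framing enters the argument through the identity
\begin{equation}\label{E:square}
\int_H\beta\omega\wedge\beta\omega=-\int_0^1 2\phi\phi'\,dr\int_0^{m+1}\nu'\,ds=m.
\end{equation}

Suppose now that $W_m$ is embedded in a closed oriented Riemannian $4$-manifold $X$, preserving the metric and orientation. Let $A$ be a connection on the trivial $\SU$ bundle over $X$, and write $h(A)$ for the tuple of its holonomies around the chosen loops. Let $\lambda=(\lambda_1,\dots,\lambda_n)$, where $\lambda_j\in\su$ is regarded as an element of the adjoint bundle at the center of $H_j$. Extend $\lambda_j$ to a section $\Lambda_j$ over $H_j$ by parallel transport, first along the rays of the core disk $r=0$ and then along the rays of the normal disks. We study the gauge invariant equation
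\begin{equation}\label{E:asd}
(F_A-\eta)^+=0,\qquad\text{where }\ \eta=\eta(A,\lambda)=\sum_j\beta\omega\otimes\Lambda_j .
\end{equation}

\begin{proposition}\label{P:estimate}
There is a universal constant $\eps_0>0$, and an $m_0$ depending only on the choices made on $W$, with the following property. If $m\ge m_0$, then for any $X$ and any smooth solution of~\eqref{E:asd} with $m|\lambda|\le\eps_0$,
$$
m|\lambda|\le4\,|R(h(A))-1|.
$$
\end{proposition}
In particular, if the holonomies of such a solution satisfy the relations, then $\lambda=0$. In that case $A$ is an anti-self-dual connection on the trivial bundle, and so is flat on all of $X$. For the proof we need a standard local estimate.

\begin{lemma}\label{L:local}
There is a universal $\eps_1>0$ such that the following holds. Let $Z$ be a compact set in the interior of an oriented Riemannian $4$-manifold $Z'$. If $A$ is a smooth connection on $Z'$ with $\|F_A\|_{L^2}\le\eps_1$ and $|F_A^+|\le1$, then $\|F_A\|_{L^6(Z)}\le C$ and
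$$
\sup_Z|F_A|\le C\Bigl(\|F_A\|_{L^2(Z')}+\sup_{Z'}|F_A^+|+\sup_{Z'}|\nabla_AF_A^+|\Bigr),
$$
where $C$ depends only on the pair $(Z',Z)$.
\end{lemma}
\begin{proof}
Take $\eps_1\le1$, and put $\delta=\|F_A\|_{L^2}+\sup|F_A^+|\le2$. Cover $Z$ by small, nearly Euclidean balls. On each, Uhlenbeck's theorem~\cite{uhlenbeck} provides a connection form $a$ with $d^*a=0$ and $\|a\|_{L^4}$ at most a universal multiple of $\|F_A\|_{L^2}$. It satisfies
$$
(d^*+d^+)a=F_A^+-(a\wedge a)^+.
$$
Multiply $a$ by a cutoff function and apply the $L^3$ elliptic estimate. Since $L^3_1\subset L^{12}$ and $\|a\|_{L^4}$ is small, the quadratic term can be absorbed, and $\|a\|_{L^{12}}\le C\delta$ on a smaller ball. The equation then gives $\|a\|_{L^6_1}\le C\delta$, which proves the first claim. As $L^6_1$ is an algebra, one more step gives $\|a\|_{L^6_2}\le C(\delta+\sup|\nabla_AF_A^+|)$ on a still smaller ball, and $L^6_2\subset C^1$.
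\end{proof}

\begin{proof}[Proof of \propref{estimate}]
We write $C$ for universal constants, and $C'$ for constants that may depend on the choices made on $W$. Neither depends on $m$ or $X$. Since the bundle is trivial, $\int_X\langle F_A\wedge F_A\rangle=0$. The form $\beta\omega$ is uniformly bounded, and $H$ has volume at most $Cm$, so
\begin{equation}\label{E:energy}
\|F_A\|_{L^2}^2=2\|\eta^+\|_{L^2}^2\le Cm|\lambda|^2 .
\end{equation}
We take $\eps_0$ small enough that the hypotheses of \lemref{local} hold on $X$. The form $F_A-\eta$ is anti-self-dual, so the integral of its square is nonpositive. Since $|\Lambda_j|=|\lambda_j|$ everywhere on $H_j$, expanding this square and using~\eqref{E:square} gives
\begin{equation}\label{E:positive}
m|\lambda|^2\le2\int_X\langle F_A\wedge\eta\rangle .
\end{equation}
The rest of the proof compares the right side with the holonomies around the attaching circles.

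Work in a single handle $H_j$. For $1\le k\le m+3$, let
$$
P_k=\{k-1\le s\le k,\ r\le1\}\subset P_k'=\{k-2<s<k+1,\ r<2\}.
$$
The $P_k$ cover the support of $\beta\omega$. Subtracting an integer multiple of $\theta$ from $\psi$ shows that the triples $(P_k',P_k,\beta\omega)$, for all $k$ and $m$, fall into finitely many isometry types. Put
$$
\kappa_k=\sup_{P_k}|F_A|,\qquad e_j=\sum_k\kappa_k .
$$
Trivialize the bundle over $H_j$ by the parallel transport that defines $\Lambda_j$. Then $\Lambda_j$ is the constant $\lambda_j$. The connection form $a$ restricts on the core to $a_\theta\,d\theta$, where $a_\theta=\int_0^sF_A(\partial_s,\partial_\theta)\,ds$. Since $f$ is nondecreasing, $|a_\theta\,d\theta|\le Ce_j$ for $s\le m+3$. Off the core, $a=a_\theta(s,\theta)\,d\theta+b$, where $b$ is obtained by integrating the contraction of $F_A$ with $\partial_r$ along the normal rays. Shrinking the normal disks does not increase lengths, so $|b|\le C\kappa_k$ on $P_k$. The form $a_\theta\,d\theta$ has square zero, and we conclude that
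\begin{equation}\label{E:gauge}
|a|\le Ce_j\quad\text{and}\quad|a\wedge a|\le Ce_j\kappa_k\quad\text{on }P_k .
\end{equation}

Since $\nabla_A\Lambda_j=[a,\lambda_j]$, equations~\eqref{E:asd} and~\eqref{E:gauge} imply that
\begin{equation}\label{E:plus}
|F_A^+|+|\nabla_AF_A^+|\le C|\lambda_j|(1+e_j)\quad\text{on }H_j.
\end{equation}
Apply \lemref{local} to each pair $(P_k',P_k)$, sum over $k$, and use the Cauchy--Schwarz inequality to get
$$
e_j\le C\sqrt m\,\|F_A\|_{L^2(H_j)}+Cm|\lambda_j|(1+e_j).
$$
For $\eps_0$ small, the term involving $e_j$ on the right can be absorbed. Together with~\eqref{E:energy}, this yields
\begin{equation}\label{E:e}
\sum_je_j^2\le Cm^2|\lambda|^2 .
\end{equation}

By Stokes' theorem and~\eqref{E:gauge},
$$
\Bigl|\int_{H_j}F_A\wedge\beta\omega\Bigr|\le\Bigl|\int_{H_j}a\wedge d\beta\wedge\omega\Bigr|+Ce_j^2 .
$$
Up to sign, the integral on the right is an average of $\oint_\gamma a$ over the circles $\gamma$ on which $s\in[m+2,m+3]$, $r\le1$ and $\psi'$ are constant. The integral equation for parallel transport shows that
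$$
\Bigl|\oint_\gamma a\Bigr|\le|\hol_A(\gamma)-1|+Ce_j^2.
$$
Each $\gamma$ is freely homotopic to the word $R_j$ in the chosen loops, by a homotopy of area at most $C'$ lying in a fixed compact set $Z$ in the interior of $W'$. By \lemref{local}, \eqref{E:energy}, \eqref{E:plus} and~\eqref{E:e}, we have $\sup_Z|F_A|\le C'\sqrt m\,|\lambda|$. Up to conjugation, holonomy changes during a homotopy by at most a constant times the integral of $|F_A|$ over the homotopy. Therefore
$$
\Bigl|\int_{H_j}F_A\wedge\beta\omega\Bigr|\le|R_j(h(A))-1|+Ce_j^2+C'\sqrt m\,|\lambda| .
$$
Multiply by $|\lambda_j|$, sum over $j$, and use~\eqref{E:positive} and~\eqref{E:e}. If $\lambda\neq0$, we may divide by $|\lambda|$ to obtain
$$
m|\lambda|\le2\,|R(h(A))-1|+\Bigl(C\eps_0+\frac{C'}{\sqrt m}\Bigr)\,m|\lambda| .
$$
It remains to choose $\eps_0$ with $C\eps_0\le1/4$, and then $m_0$ with $C'/\sqrt{m_0}\le1/4$.
\end{proof}

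\section{Extending representations}\label{S:extend}
Let $D\subset B^4$ be the standard disk, with boundary $U$, and form $W$ by attaching $n$ $1$-handles to $B^4$ away from $U$. Then $\pi_1(W-D)=\Gamma_n$, where $x$ is a meridian and the $y_j$ run over the handles. Let $c$ be an $n$-component framed link in $\partial W-U$, representing elements $r_1,\dots,r_n$ with exponent sum zero in $x$. Assume that $W_m$ is diffeomorphic to $B^4$ for every $m$. We write $D_m$ for $D$ viewed as a disk in this ball. Its group is $\langle x,y_1,\dots,y_n\mid r\rangle$, whatever the value of $m$. The group of the knot $\partial D_m$ surjects onto it, since $\pi_1(\partial W-U-c)$ surjects onto $\Gamma_n$.

For a prime $p$, set $\xi_p=e^{\pi\qi/p}$ and $\eps(p)=\eps_0/(8\sqrt p)$.

\begin{theorem}\label{T:extend}
Suppose that $r$ admits an $(N,\xi_p,\eps(p))$-family. Then the following holds for all sufficiently large $m$. If $S_1,\dots,S_q$ are connected surfaces in $B^4$, each with boundary $\partial D_m$, and the sum of their genera is less than $N$, then there is a single $z\in S^{2N-1}$ such that $\rho_z$ extends to the group of $D_m\cup S_\alpha\subset S^4$ for every $\alpha$.
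\end{theorem}
\begin{proof}
Write $\xi=\xi_p$, let $u$ be the family, and let $g_\alpha$ be the genus of $S_\alpha$. By restricting $u$ to a coordinate subspace, we may assume that $N=1+\sum g_\alpha$.

\smallskip\noindent{\em The branched covers.}
The $p$-fold cyclic cover $\widetilde W$ of $W$ branched along $D$ is a $1$-handlebody. Take the base point $x_0$ on the branch set, and let $\tau$ be the covering transformation corresponding to $x$. We choose as generating loops the $pn$ translates $\tau^ky_j$, which correspond to $x^ky_jx^{-k}$. The link $c$ lifts to a framed link of $pn$ components, with words corresponding to $x^kr_jx^{-k}$. Apply \secref{estimate} to $\widetilde W$, with a $\tau$-invariant metric, and take $m\ge m_0$. This choice does not involve the surfaces.

Let $X_\alpha$ be the $p$-fold cyclic cover of $S^4$ branched along $D_m\cup S_\alpha$. It contains $\widetilde W_m$, and we extend the orientation and the invariant metric over $X_\alpha$. We use the standard calculation of the cohomology of such a cover~\cite{rokhlin}, \cite[Lemma 2.1]{casson-gordon}. Because $p$ is prime, $b_1(X_\alpha)=0$. The $\tau$-invariant part of $H^2(X_\alpha;\CC)$ is zero, and each of the other $p-1$ eigenspaces has dimension $2g_\alpha$ and signature zero. So each of these meets $H^+(X_\alpha;\CC)$ in a subspace of dimension $g_\alpha$.

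\smallskip\noindent{\em The equations.}
Consider pairs $(A,\lambda)$ on $X_\alpha$, where $A$ is of class $L^6_1$ and $m|\lambda|<\eps_0$. Their quotient by the $L^6_2$ gauge transformations equal to $1$ at $x_0$ is a Banach manifold $\cC_\alpha$; compare~\cite[Section 5.1]{donaldson-kronheimer}. Parallel transport depends smoothly on a $C^0$ connection, and $L^6_1\subset C^0$ is a compact inclusion. Hence $\eta$ is a smooth function of $(A,\lambda)$, with values in $L^6$ and compact derivative. It follows that $(F_A-\eta)^+$ is a smooth Fredholm section of a Banach bundle over $\cC_\alpha$.

Every zero has a smooth representative. Indeed, the paths defining $\Lambda_j$ consist of two segments that vary smoothly with the endpoint, so $\eta$ belongs to any H\"older class to which $A$ belongs. The usual bootstrapping therefore applies, in Coulomb gauge relative to a nearby smooth connection.

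Pulling back by $\tau$ and then conjugating by $\xi^{-1}$ defines an action of $\Z/p$ on $\cC_\alpha$ and on the bundle. Let $\cC_\alpha^\tau$ be the fixed submanifold. Our section restricts to a Fredholm section of the fixed subbundle over $\cC_\alpha^\tau$. At a point of $\cC^\tau_\alpha$ we have
\begin{equation}\label{E:equivariant}
\hol_A(\tau\gamma)=\xi\,\hol_A(\gamma)\,\xi^{-1}
\end{equation}
for all loops $\gamma$ based at $x_0$. Let $\mathcal M\subset\cC_1^\tau\times\dots\times\cC_q^\tau\times B^{2N}$ be the set of solutions of
\begin{equation}\label{E:system}
\bigl(F_{A_\alpha}-\eta(A_\alpha,\lambda_\alpha)\bigr)^+=0,\qquad\hol_{A_\alpha}(y_j)=u_j(z),
\end{equation}
for $1\le\alpha\le q$ and $1\le j\le n$. Here $\lambda_\alpha\in\su^{pn}$ is the whole tuple of parameters on $X_\alpha$. Near $\mathcal M$, we write the second equation as $\log(\hol_{A_\alpha}(y_j)u_j(z)^{-1})=0$, so that the system is given by a Fredholm section $\Psi$. The circle $T/\{\pm1\}$ acts by constant gauge transformations and on $z$, and $\Psi$ is equivariant.

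By~\eqref{E:equivariant}, the lifted relators evaluate on the holonomies of a solution to $\xi^kr_j(\xi,u(z))\xi^{-k}$. So \propref{estimate} shows that on $\mathcal M$,
\begin{equation}\label{E:apriori}
m|\lambda_\alpha|\le4\sqrt p\,|r(\xi,u(z))-1|\le\eps_0/2 .
\end{equation}
If $|z|=1$ or $z=0$, then the middle term vanishes, so $\lambda_\alpha=0$ and $A_\alpha$ is flat.

The group of $D_m\cup S_\alpha$ is the semidirect product of its commutator subgroup with $\langle x\rangle$. Lifting loops maps the commutator subgroup onto $\pi_1(X_\alpha,x_0)$, and takes conjugation by $x$ to $\tau_*$. By~\eqref{E:equivariant}, a flat $A_\alpha$ therefore defines a representation
\begin{equation}\label{E:rep}
\gamma x^k\longmapsto\hol_{A_\alpha}(\gamma)\,\xi^k
\end{equation}
of the group of $D_m\cup S_\alpha$. When $|z|=1$, this extends $\rho_z$. Thus it suffices to find a point of $\mathcal M$ with $|z|=1$, and we assume from now on that there is none.

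\smallskip\noindent{\em Compactness.}
By~\eqref{E:energy} and \lemref{local}, the curvatures of solutions are bounded in $L^6$. Uhlenbeck's compactness theorem~\cite{uhlenbeck} says that a sequence of such connections has a subsequence that converges, after gauge transformations, weakly in $L^6_1$ and hence uniformly. We may assume that $z$ and the $\lambda_\alpha$ converge too, and by~\eqref{E:apriori} the limit still has $m|\lambda_\alpha|<\eps_0$. The holonomies converge, and the forms $\eta$ converge uniformly, so the limit is a solution. Put the sequence in Coulomb gauge relative to its limit~\cite[Theorem F]{wehrheim}. The elliptic estimate applied to~\eqref{E:asd} then gives strong convergence. Since $\SU$ is compact, the gauge transformations can be taken to equal $1$ at $x_0$. As $\cC_\alpha^\tau$ is closed in $\cC_\alpha$, it follows that $\mathcal M$ is compact.

\smallskip\noindent{\em The reducible solution.}
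The circle acts freely where $z\ne0$. At a solution with $z=0$ and nontrivial stabilizer, each $A_\alpha$ is flat with holonomy in $T$. Then~\eqref{E:rep} is abelian, so $A_\alpha$ has trivial holonomy. Hence the action on $\mathcal M$ is free except at one point $o$, where the connections are trivial and $\lambda_\alpha$ and $z$ are zero.

The derivative of $\Psi$ at $o$ splits according to $\su=\R\qi\oplus\CC\qj$. The part on which the circle acts trivially is the sum over $\alpha$ of the operators
$$
(a,\lambda)\longmapsto\Bigl(d^+a-\sum(\beta\omega)^+\lambda_j,\ \oint_{y_1}a,\dots,\oint_{y_n}a\Bigr),
$$
up to the sign convention for holonomy. Here $a$ and $\lambda$ are $\tau$-invariant with values in $\R\qi$, and $a$ is taken modulo exact forms. On invariant forms $d^+$ is an isomorphism, and there are $n$ independent parameters and $n$ constraints, so the index is zero. If $(a,\lambda)$ is in the kernel, then its small multiples solve the nonlinear equations~\eqref{E:system} with $z=0$, because everything is abelian. By~\eqref{E:apriori}, $\lambda=0$, and so $a$ is exact. This part of the derivative is therefore an isomorphism.

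The other part is complex linear. It involves forms in the $e^{2\pi i/p}$-eigenspace of $\tau^*$, on which $d^+$ is injective modulo exact forms and has cokernel of dimension $g_\alpha$. The parameters and constraints again cancel in the index, while $z$ contributes $N$. The complex index is thus $N-\sum g_\alpha=1$.

\smallskip\noindent{\em Counting ends.}
We finish as in~\cite{fintushel-stern}; see also~\cite[Section 4.3]{donaldson-kronheimer}. In an equivariant chart at $o$, add to $\Psi$ a small complex linear map of finite rank, multiplied by an invariant cutoff function, so as to make the derivative at $o$ surjective. This does not alter $\Psi$ on the fixed set of the circle. The zeros outside a small neighborhood of $o$ form a compact set on which the action is free, so a further small equivariant perturbation of finite rank makes them regular as well. (Smooth cutoff functions exist because the exponent $6$ is even.) Fredholm maps are locally proper, so the zeros in a small neighborhood of $\mathcal M$ still form a compact set. The component containing $o$ is now a closed surface, on which the circle acts freely away from one fixed point. Its quotient is a compact $1$-manifold with exactly one boundary point, which is impossible.
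\end{proof}

\section{The knots}\label{S:knots}
The upper bounds depend on realizing a system by a carefully chosen link. By adding a {\em tube} to a surface in a $4$-manifold, we mean oriented surgery along an embedded $3$-dimensional $1$-handle. Up to isotopy, the result of adding tubes depends only on the homotopy classes of their cores in the complement of the original surface, and adding tubes to an unknotted sphere gives an unknotted surface~\cite{boyle,hosokawa-kawauchi}. We also use the fact that a band becomes a tube upon doubling, which underlies McDonald's bound on the double slice genus~\cite{mcdonald}.

For a knot or link $J$ with a base point, let $J^\circ\subset B^3$ be the tangle obtained by deleting a small ball around that point. If $J$ is a knot, then $J^\circ\times I\subset B^3\times I$ is a disk with boundary $J\conn-J$. Let $\delta=(\delta_1,\dots,\delta_N)$ be disjoint arcs in $B^3$ that meet $J$ exactly in their endpoints. We call $\delta$ {\em trivializing} if adding tubes to this disk along the $\delta_k\times\{1/2\}$ gives a surface whose double is unknotted. This implies that $g^s(J\conn-J)\le N$. Any collection of arcs on the unknot is trivializing.

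Here is the construction. Its input is a knot $J$, arcs $\delta_1,\dots,\delta_N$, and an $M$-system with $1\le M\le N$. Form $V_1$ by attaching $n$ $1$-handles to the top of $S^3\times I$, each within a small ball missing $J\cup\delta$, and let $Y$ be the new upper boundary. Let $c^0\subset Y$ be the standard link of cancelling circles, so that $c^0_j$ runs once over the $j$th handle and otherwise stays in its ball. Then
$$
\pi_1(Y-J)=\pi_1(S^3-J)*\langle y_1,\dots,y_n\rangle,
$$
with $c_j^0$ representing $y_j$. Abelianizing the first factor gives a surjection onto $\Gamma_n$.

For $k\le M$, reroute $\delta_k$ by inserting a loop representing $t_k$. Call the new arcs $\delta'_k$, with $\delta'_k=\delta_k$ for $k>M$. Thicken them to disjoint bands $b_k\subset Y-c^0$, attached compatibly with the orientation of $J$, and let $L$ be the link obtained from $J$ by these band moves. We can recover $J$ from $L$ by band moves along the same rectangles, whose cores are now the transverse arcs $\delta_k^*$. Let $\gamma_k$ be a circle that links $\delta_k^*$ once, surrounding $b_k$ and the two oppositely oriented strands $b_k\cap J$. For $k\le M$, the image of $\gamma_k$ in $\Gamma_n$ is conjugate to $[x,t_k]^{\pm1}$.

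It follows that $w_j^{-1}\in[Q,Q]$ is the image of a product of commutators $[\mu,\mu']$, where $\mu$ and $\mu'$ are conjugates of some $\gamma_k^{\pm1}$ and $\gamma_l^{\pm1}$ with $k,l\le M$. We insert these into $c^0_j$ one at a time. For each commutator, join a point of $c^0_j$ to $b_k$ and $b_l$ by arcs that realize the two conjugating elements. Take a regular neighborhood of these arcs together with the parallel copies of $\delta'_k$ and $\delta'_l$ on which they end. This is a ball missing $L$. It meets $c^0\cup\delta^*$ in a trivial tangle with three strands, two of which are thickened to strips of the bands. Replace the strand of $c^0_j$ by one that winds around the two strips according to $[\mu,\mu']$, making a pure braid. The balls may be chosen disjoint. In the end we get a link $c$, disjoint from $J$ and the bands, in which $c_j$ maps to $y_jw_j^{-1}\in\Gamma_n$.

Each new strand is unknotted in its ball, and has winding number zero about each of the two strips. Straightening these strands gives a diffeomorphism $\Phi$ of $Y$, isotopic to the identity by an isotopy supported in the balls, such that
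\begin{equation}\label{E:straighten}
\Phi(c)=c^0,\qquad\Phi|_L=\mathrm{id},\qquad\Phi(\delta_k^*)\simeq\delta_k^*\ \text{ in the complement of }L\cup c^0 .
\end{equation}
The homotopies fix the endpoints. They exist because the complement of the straight strand in its ball has fundamental group $\Z$.

Attach $2$-handles to $V_1$ along $c$, with any framings. By~\eqref{E:straighten} they cancel the $1$-handles, so the result $V$ is diffeomorphic to $S^3\times I$. The output of the construction is the knot $J^+$ and arcs $\delta^+$ given by $J$ and $\delta'$ in the upper boundary of $V$. Note that all the choices can be made within a regular neighborhood of $J\cup\delta$, with the $1$-handles attached to it.

\begin{lemma}\label{L:upper}
For any choice of framings, the following hold.
\begin{enumerate}
\item[(a)] If $J$ is ribbon, then so is $J^+$.
\item[(b)] $g_{ds}(J^+\conn-J)\le M$.
\item[(c)] If $\delta$ is trivializing, then so is $\delta^+$, and $g^s(J^+\conn-J)\le N$.
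\end{enumerate}
\end{lemma}
\begin{proof}
Integral surgery on $c^0$ turns $(Y,J)$ back into $(S^3,J)$, and $\Phi$ identifies $J^+$ with the knot $\Phi(J)$ in this copy of $S^3$.

(a) The knot $\Phi(J)$ is obtained from $J$ by an isotopy in $Y$ that crosses $c^0$ finitely many times. Hence it is obtained, in the complement of $c^0$, by fusing $J$ with some meridians of $c^0$. These meridians bound disjoint disks missing $J\cup c^0$, namely punctured copies of the belt spheres of the $1$-handles. So $J^+$ is a fusion of $J$ with a split unlink.

(b) The double of $V$ along its upper boundary is obtained from the corresponding double of $V_1$ by surgery on the circles $c_j$. It contains the annulus $J\times[0,2]$, with middle cross-section $J^+$. Add $M$ tubes to the annulus along $\delta_1',\dots,\delta_M'$, pushed slightly down into $V_1$. In the complement of the resulting surface in the double of $V_1$, the circles $\gamma_1,\dots,\gamma_M$ are null-homotopic. So $c$ is homotopic, and therefore isotopic, to $c^0$ in that complement. Surgery on $c^0$, with any framings, replaces each $S^1\times S^3$ summand by $S^4$. Thus the double of $V$ with its tubed annulus is diffeomorphic, relative to the boundary, to $S^3\times[0,2]$ containing $J\times[0,2]$ with $M$ tubes.

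The same argument works with a summand $-J$ tied into the knot near its base point. By Zeeman and Sumners~\cite{zeeman,sumners}, $J\conn-J$ is a cross-section of an unknotted sphere. Cut $S^4$ open along that cross-section and insert the double of $V$. We get an unknotted sphere with $M$ tubes, having $J^+\conn-J$ as a cross-section.

(c) Suppose that $b'$ and $b''$ are two collections of oriented bands on $L\subset S^3$. Let $S(b',b'')\subset B^4$ be the surface obtained from $L^\circ\times I$ by attaching $b'$ at one end and $b''$ at the other, and pushing in the interior. Its double is the double of $L^\circ\times I$, with one tube along the core of each band. By~\eqref{E:straighten}, the three surfaces
$$
S(b,b),\qquad S(\Phi b,b),\qquad S(\Phi b,\Phi b)
$$
have isotopic doubles. In particular, they are all connected and have the same genus as the first.

The first surface is $J^\circ\times I$ with tubes along the $\delta'_k$, and has genus $N$. Surgery on $c^0$ kills the $y_j$, so $\delta'_k$ is homotopic to $\delta_k$ in the complement of $J\subset S^3$. The common double is therefore unknotted. The second surface has boundary $J^+\conn-J$, and the third is $(J^+)^\circ\times I$ with tubes along the $\delta_k^+$.
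\end{proof}

\begin{proof}[Proof of \thmref{main}]
For $N=0$ we take the unknot, so suppose that $N\ge1$. By \propref{system}, there is an $N$-system with an $(N,\xi_2,\eps(2))$-family. Let $\Pi_1$ be its group. Apply the construction to this system, the unknot $U=\partial D$, and any $N$ arcs. We obtain a knot $J_1$ with $N$ trivializing arcs. It bounds a disk $D^{(1)}$ of the kind considered in \secref{extend}, with group $\Pi_1$. The framings are still at our disposal, and $\Pi_1$ does not depend on them.

If $M=0$, let $J_2=J_1$ and $D^{(2)}=D^{(1)}$. If $M>0$, use \lemref{small} to choose a prime $p$ such that every representation of $\Pi_1$ taking a meridian to a conjugate of $\xi_p$ is abelian. Choose an $M$-system with an $(M,\xi_p,\eps(p))$-family, and apply the construction to it, starting with $J_1$ and its $N$ arcs. This gives a knot $J_2$ bounding a disk $D^{(2)}$.

We perform the second step in a neighborhood of $J_1$ and its arcs, away from the first set of $2$-handles. Then $D^{(2)}$ is also of the kind considered in \secref{extend}, for a link that does not depend on any of the framings. Its relators have exponent sum zero in $x$. On setting the first collection of generators $y_j$ equal to $1$, the first set of relators becomes trivial and the second becomes the set of relators of the $M$-system. So the combined relators admit an $(M,\xi_p,\eps(p))$-family, equal to $1$ on the first collection of generators. Now fix reference framings, and twist them all $m$ times as in \secref{estimate}. We take $m$ large enough that \thmref{extend} applies to $D^{(1)}$ with the prime $2$ and, if $M>0$, to $D^{(2)}$ with the prime $p$. Set
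$$
K=J_2\conn-J_1 .
$$

By \lemref{upper}, $K$ is ribbon, $g^s(K)\le N$, and $g_{ds}(K)\le M$. (For $M=0$, the last inequality is the fact that $J_1\conn-J_1$ is doubly slice.) In the group of either disk, each generator $y_j$ is a product of commutators of elements of the commutator subgroup. Thus the quotient by the second derived subgroup is cyclic, and the Alexander module of the disk vanishes. Duality in the infinite cyclic cover~\cite{milnor} gives $\Delta_{J_1}(t)=\Delta_{J_2}(t)=1$, and so $\Delta_K(t)=1$.

For the lower bounds, we cap off one summand of $K$ at a time. The disk $D^{(2)}$ gives a concordance $E_1$ from $K$ to $-J_1$, and $D^{(1)}$ gives a concordance $E_2$ from $K$ to $J_2$. The group of $E_2$ is the free product of the group of $J_2$ with $\Pi_1$, amalgamated along a meridian, and similarly for $E_1$. In both cases, the group of $K$ surjects onto the group of the concordance.

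Suppose that $K$ bounds a surface $S$ of genus less than $N$ with group $\Z$. Then $S\cup E_1$ also has cyclic group, and its mirror image is bounded by $J_1$. By \thmref{extend} with $q=1$, some $\rho_z$, restricted to the group of $J_1$, factors through this cyclic group. But that restriction is non-abelian, since the group of $J_1$ surjects onto $\Pi_1$. Hence $N\le g_\Z(K)\le g^s(K)\le N$.

Finally, suppose that $K$ is a cross-section of a closed connected surface of genus less than $M$. Its two halves can be viewed as surfaces $S_1,S_2\subset B^4$ with boundary $K$. Apply \thmref{extend} to $D^{(2)}$ and the two surfaces $S_\alpha\cup E_2$. We obtain representations of their groups that take the meridian $x$ to $\xi_p$, and restrict to the same non-abelian representation of the group of $J_2$. By the choice of $p$, both are abelian on $\Pi_1$, where they are therefore determined by the image of $x$. So they agree on the group of $E_2$, and hence on the group of $K$. By van Kampen's theorem, they combine to give a non-abelian representation of the group of $S_1\cup S_2$. This surface is therefore knotted, and $g_{ds}(K)=M$.
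\end{proof}

The proof gives no useful bound on the size of these knots, since we have estimated neither the lengths of the words $w_j$ nor the number of twists $m$. It would be interesting to see a diagram of one, even for $N=2$.

\begin{thebibliography}{99}

\bibitem{adhlp}
P.~Aceto, A.~Daemi, J.~Hom, T.~Lidman, and J.~Park, \emph{Handle decomposition complexity and representation spaces}, arXiv:2210.06607.

\bibitem{boyle}
J.~Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988), 475--487.

\bibitem{brakes}
W.~R. Brakes, \emph{Property R and superslices}, Quart. J. Math. Oxford Ser. (2) \textbf{31} (1980), 263--281.

\bibitem{casson-gordon}
A.~J. Casson and C.~McA. Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 39--53.

\bibitem{chen}
W.~Chen, \emph{A lower bound for the double slice genus}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2541--2558.

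\bibitem{disst}
A.~Daemi, H.~Imori, K.~Sato, C.~Scaduto, and M.~Taniguchi, \emph{Instantons, special cycles, and knot concordance}, arXiv:2209.05400.

\bibitem{donaldson}
S.~K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem{donaldson-kronheimer}
S.~K. Donaldson and P.~B. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.

\bibitem{fintushel-stern}
R.~Fintushel and R.~J. Stern, \emph{Pseudofree orbifolds}, Ann. of Math. (2) \textbf{122} (1985), 335--364.

\bibitem{floer}
A.~Floer, \emph{An instanton-invariant for $3$-manifolds}, Comm. Math. Phys. \textbf{118} (1988), 215--240.

\bibitem{hosokawa-kawauchi}
F.~Hosokawa and A.~Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. \textbf{16} (1979), 233--248.

\bibitem{howie}
J.~Howie, \emph{A proof of the Scott--Wiegold conjecture on free products of cyclic groups}, J. Pure Appl. Algebra \textbf{173} (2002), 167--176.

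\bibitem{imori-park-taniguchi}
H.~Imori, J.~Park, and M.~Taniguchi, \emph{Unknotting number, ribbon concordance, and singular instantons}, arXiv:2607.12768.

\bibitem{kim-kim}
S.-G. Kim and T.~Kim, \emph{Doubly slicing knots and embedding $3$-manifolds in $4$-manifolds}, arXiv:2602.04334.

\bibitem{livingston-meier}
C.~Livingston and J.~Meier, \emph{Doubly slice knots with low crossing number}, New York J. Math. \textbf{21} (2015), 1007--1026.

\bibitem{mcdonald}
C.~McDonald, \emph{Band number and the double slice genus}, New York J. Math. \textbf{25} (2019), 964--974.

\bibitem{meier}
J.~Meier, \emph{Distinguishing topologically and smoothly doubly slice knots}, J. Topol. \textbf{8} (2015), 315--351.

\bibitem{milnor}
J.~W. Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{orson-powell}
P.~Orson and M.~Powell, \emph{A lower bound for the doubly slice genus from signatures}, New York J. Math. \textbf{27} (2021), 379--392.

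\bibitem{rokhlin}
V.~A. Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 39--48.

\bibitem{ruberman}
D.~Ruberman, \emph{On smoothly superslice knots}, New York J. Math. \textbf{22} (2016), 711--714.

\bibitem{sumners}
D.~W. Sumners, \emph{Invertible knot cobordisms}, Comment. Math. Helv. \textbf{46} (1971), 240--256.

\bibitem{taniguchi}
M.~Taniguchi, \emph{Seifert hypersurfaces of $2$-knots and Chern--Simons functional}, arXiv:1910.02234.

\bibitem{taubes}
C.~H. Taubes, \emph{Gauge theory on asymptotically periodic $4$-manifolds}, J. Differential Geom. \textbf{25} (1987), 363--430.

\bibitem{uhlenbeck}
K.~K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem{wehrheim}
K.~Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical Society, 2004.

\bibitem{zeeman}
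E.~C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}
\end{document}
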